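# Exponential potentials and scaling solutions for inhomogeneous scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behaviour of a flat universe containing a barotropic fluid, $p_\gamma=(\gamma-1)\rho_\gamma$, and an inhomogeneous scalar field with potential $V\propto\exp(-\lambda\phi)$. The field obeys its full nonlinear wave equation on a three-torus, and its average energy density drives the expansion, as in lattice cosmology. For smooth inhomogeneous data of any size, with no symmetry, we prove that the solution exists for all time and approaches a scaling solution with $Ht\to\max\{2/\lambda^2,\,2/(3\gamma),\,1/2\}$. The homogeneous attractors survive if $\lambda^2\le4$ or $\gamma<4/3$. In the remaining cases every inhomogeneous perturbation, however small, changes the final state. In particular, the recently proposed self-tracking solution is the global attractor for $\lambda^2>4$ when the fluid is absent or stiffer than radiation. In a radiation background the field's asymptotic density fraction strictly exceeds $4/\lambda^2$.

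## I. Introduction

A scalar field on a steep exponential potential can keep a fixed share of the energy density of the universe [1]. Copeland, Liddle and Wands [2] classified the critical points of this system for a homogeneous field. They identified the late-time attractor as the field-dominated solution for $\lambda^2<3\gamma$ and the scaling solution for $\lambda^2>3\gamma$. Alho, Lim and Uggla [3] later gave a complete global proof using monotonic functions.

Less is known when the field varies in space. For the Einstein equations without a fluid, stability against small perturbations was proved by Ringström [4] for $\lambda^2<2$ and by Bernhardt [5] for $2<\lambda^2<3$. Steeper potentials should behave differently, because fluctuations of a rolling field redshift like radiation and can overtake the homogeneous mode [6–8]. Mosny, Conlon and Copeland [9] proposed that for $\lambda^2>4$ a field then scales with its own fluctuations. They derived this *self-tracker* by expanding in the fluctuation amplitude, and tested it in lattice simulations that couple the field to the averaged Friedmann equation.

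Here we solve the late-time problem for those equations, with a fluid included, for all slopes, all $0\le\gamma\le2$ and all smooth inhomogeneous data. The system reduces exactly to that of Refs. [2,3] when the field is homogeneous. To our knowledge, neither global existence nor convergence was previously known for large data in this system. As in Ref. [9], metric perturbations are omitted, so our result is not a theorem about the full Einstein equations.

## II. Phase space of an inhomogeneous field

We use reduced Planck units and take $V=V_0e^{-\lambda\phi}$ with $V_0,\lambda>0$. Space is a flat three-torus, and $\langle\cdot\rangle$ denotes the average over it. The equations are those of lattice cosmology [10]:

$$\ddot\phi+3H\dot\phi-a^{-2}\nabla^2\phi=\lambda V,\qquad \dot\rho_\gamma=-3\gamma H\rho_\gamma, \tag{1}$$

$$3H^2=\langle\rho_\phi\rangle+\rho_\gamma,\qquad \rho_\phi=\tfrac12\dot\phi^2+\frac{|\nabla\phi|^2}{2a^2}+V . \tag{2}$$

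We take $H=\dot a/a>0$ and $a(0)=1$. The fluid is homogeneous, with $\rho_\gamma\ge0$ and $0\le\gamma\le2$. If there is no fluid we set $\gamma=2$ by convention.

Write $\phi=\bar\phi+\chi$ with $\bar\phi=\langle\phi\rangle$, and let $\bar V=V(\bar\phi)$. Then, exactly,

$$V=\bar V-\lambda\bar V\chi+R,\qquad R=\bar V\left(e^{-\lambda\chi}-1+\lambda\chi\right)\ge0 . \tag{3}$$

The mean field and the fluid are described by the variables of Ref. [2],

$$x=\frac{\dot{\bar\phi}}{\sqrt6H},\qquad y=\frac{\sqrt{\bar V}}{\sqrt3H},\qquad \Omega_\gamma=\frac{\rho_\gamma}{3H^2}. \tag{4}$$

The fluctuations carry kinetic, gradient and potential fractions

$$K=\frac{\langle\dot\chi^2\rangle}{6H^2},\qquad G=\frac{\langle|\nabla\chi|^2\rangle}{6a^2H^2},\qquad U=\frac{\langle R\rangle}{3H^2}, \tag{5}$$

whose sum we call $\Omega_\chi$. Equation (2) and its time derivative give

$$x^2+y^2+\Omega_\chi+\Omega_\gamma=1, \tag{6}$$

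$$\epsilon\equiv-\dot H/H^2=3x^2+3K+G+\tfrac32\gamma\Omega_\gamma . \tag{7}$$

Thus $0\le\epsilon\le3$. With a prime for $d/dN$, where $N=\ln a$,

$$x'=-(3-\epsilon)x+\sqrt{3/2}\,\lambda\,(y^2+U), \tag{8}$$

$$y'=\left(\epsilon-\sqrt{3/2}\,\lambda x\right)y,\qquad \Omega_\gamma'=(2\epsilon-3\gamma)\Omega_\gamma . \tag{9}$$

These equations do not close, since $K$, $G$ and $U$ depend on the whole field configuration. Their late-time behaviour is nevertheless fixed by one number,

$$\epsilon_*=\min\left\{\frac{\lambda^2}{2},\ \frac{3\gamma}{2},\ 2\right\}. \tag{10}$$

**Theorem.** *Take any smooth initial data for which $\chi$ and $\dot\chi$ do not both vanish identically. Then Eqs. (1) and (2) have a unique smooth solution for all $t\ge0$, with the following behaviour as $t\to\infty$.*

*(a) We have $U\to0$ and*

$$x\to x_*=\sqrt{\frac23}\,\frac{\epsilon_*}{\lambda},\qquad y^2\to\frac{2\epsilon_*(3-\epsilon_*)}{3\lambda^2},\qquad \frac1{Ht}\to\epsilon_* . \tag{11}$$

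*The fractions $\Omega_\chi$ and $\Omega_\gamma$ tend to the values in Table I.*

*(b) If $\epsilon_*>1$, there is a nonzero smooth solution $\psi_\infty$ of the free wave equation in conformal time such that $a\chi-\psi_\infty\to0$ uniformly, together with all its spatial derivatives. The comoving fluctuation energy*

$$E\equiv3a^4H^2\Omega_\chi \tag{12}$$

*tends to the energy $E_\infty$ of $\psi_\infty$, and $0<E_\infty<\infty$.*

The proof is given in the Appendix.

| Region | Parameters | $x^2+y^2$ | $\Omega_\chi$ | $\Omega_\gamma$ | $Ht$ |
|---|---|---|---|---|---|
| I | $\lambda^2\le\min\{3\gamma,4\}$ | $1$ | $0$ | $0$ | $2/\lambda^2$ |
| II | $\gamma<4/3$, $\lambda^2>3\gamma$ | $3\gamma/\lambda^2$ | $0$ | $1-3\gamma/\lambda^2$ | $2/(3\gamma)$ |
| III | $\gamma=4/3$, $\lambda^2>4$ | $4/\lambda^2$ | $f(1-4/\lambda^2)$ | $(1-f)(1-4/\lambda^2)$ | $1/2$ |
| IV | $\gamma>4/3$ or no fluid, $\lambda^2>4$ | $4/\lambda^2$ | $1-4/\lambda^2$ | $0$ | $1/2$ |

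**Table I.** Late-time limits of all inhomogeneous solutions. In region III, $f=E_\infty/(E_\infty+a^4\rho_\gamma)$ depends on the data and satisfies $0<f<1$.

The four regions compare with the homogeneous phase plane as follows.

- **I.** The field-dominated solution attracts all data.
- **II.** The fluid scaling solution attracts all data. This includes dust with $\lambda^2>3$.
- **III.** The homogeneous attractor becomes one end of a line of scaling states, labelled by $f$. No inhomogeneous solution converges to that end.
- **IV.** The self-tracker attracts all inhomogeneous data. The homogeneous attractors in this region are unstable to every inhomogeneous perturbation.

## III. Cosmological consequences

Table I shows that the asymptotic expansion is never slower than $a\propto t^{1/2}$. Kination, power-law expansion with $4<\lambda^2<6$, and scaling with a fluid stiffer than radiation are all transient. This does not depend on the amplitude or spectrum of the fluctuations.

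Part (b) is what makes the statement universal. Large fluctuations exchange energy with the mean field through the potential, so they might have decayed faster than radiation. The inequality $E_\infty>0$ excludes this for every solution with $\epsilon_*>1$.

The relic density problem also becomes more severe. In a radiation background with $\lambda^2>4$, the total fraction in the field tends to

$$\Omega_\phi=\frac4{\lambda^2}+f\left(1-\frac4{\lambda^2}\right)>\frac4{\lambda^2}. \tag{13}$$

Suppose that the attractor is reached before nucleosynthesis, which requires $\Omega_\phi<\Omega^{\max}_\phi$. Then we need $f<\Omega_\phi^{\max}$ and

$$\lambda^2>\frac{4(1-f)}{\Omega_\phi^{\max}-f}. \tag{14}$$

The bound of Ref. [2] is the limit $f\to0$. For the value $\Omega^{\max}_\phi=0.2$ used there, $\lambda^2>20$ remains necessary but is no longer sufficient. For example, $f=0.1$ requires $\lambda^2>36$.

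An earlier period of inflation can make $E$ very small, but cannot make it vanish. Equation (A1) gives $|E'|\le(4+\sqrt6\lambda)E$ for any accompanying matter of non-negative density. In region IV, inflation can therefore delay the self-tracker but cannot prevent it.

## IV. The role of metric perturbations

For $\epsilon_*>1$ the theorem allows a consistency check on the use of an averaged metric. Since $E_\infty>0$, we have $a^{-1}=O(aH)$. Part (b) and its proof then give $a^2\rho_\phi=O(a^2H^2)$ uniformly in space. The Newtonian potential of the field, defined by $\nabla^2\Phi=\frac12a^2(\rho_\phi-\langle\rho_\phi\rangle)$ and $\langle\Phi\rangle=0$, is therefore $O(a^2H^2)$ and tends to zero.

This check does not control the Einstein equations. Large fluctuations may form black holes at early times [8], and a real fluid may cluster. The averaged stress $\langle\partial_i\chi\,\partial_j\chi\rangle$ may also be anisotropic and source shear, although this last effect is absent for data with cubic symmetry on a cubic torus.

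## V. Conclusions

We have extended the attractor theorem for exponential potentials from the homogeneous phase plane to arbitrary smooth field configurations coupled to the averaged Friedmann equation. Every inhomogeneous solution converges to a scaling state. Its expansion rate is set by whichever of the mean field, the fluid and the fluctuations would redshift most slowly on its own. This proves the self-tracking proposal of Ref. [9] without a small-amplitude assumption, and identifies exactly where the homogeneous classification fails.

For $\epsilon_*\le1$ we have proved convergence of the averaged energy fractions, but not uniform decay of $\chi$. That question, and the inclusion of metric perturbations, are left open here.

## Appendix: Global stability of the scaling solutions

The monotonic functions below extend those of Ref. [3]. Virial identities are a standard way to find the equation of state of an oscillating field [11]. Pointwise bounds from the positivity of the three-dimensional wave kernel go back to Keller [12]; see also Ref. [13]. The main new step is in Sec. 6, where this positivity is used to control the nonlinear exchange of energy.

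We use conformal time $\eta$, with $\eta=0$ at $t=0$, and write $\mathcal H=aH$, so that $dN=\mathcal H\,d\eta$. The Sobolev norm with $k$ square-integrable derivatives is $\|\cdot\|_k$, and $\|g\|_0^2=\langle g^2\rangle$. Positive constants $C$ and $c$ may depend on the solution but not on time.

By Eqs. (6)–(9), the quantities $x$, $y$, $\Omega_\gamma$ and $\Omega_\chi$ have bounded $N$-derivatives. We repeatedly use the fact that an integrable non-negative function with bounded derivative tends to zero.

### 1. Energy and virial identities

Equation (1) gives

$$\frac{d\langle\rho_\phi\rangle}{dt}=-H\left\langle3\dot\phi^2+\frac{|\nabla\phi|^2}{a^2}\right\rangle,\qquad \frac{d}{dt}\left(\tfrac12\dot{\bar\phi}^2+\bar V\right)=-3H\dot{\bar\phi}^2+\lambda\dot{\bar\phi}\langle R\rangle .$$

Subtracting the second from the first yields

$$E'=3a^4H^2\left[-2(K-G)+(4-\sqrt6\lambda x)U\right]. \tag{A1}$$

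Hence $|E'|\le(4+\sqrt6\lambda)E$. Since $E>0$ initially, it stays positive.

Define $D=\langle\chi^2\rangle/12$ and $W=-\lambda\langle\chi V\rangle/6H^2$. Multiplying the field equation by $\chi$ and averaging gives

$$D''+(3-\epsilon)D'=K-G-W . \tag{A2}$$

With $v=-\lambda\chi$ we have $W=\bar V\langle v(e^v-1)\rangle/6H^2$. The inequality $v(e^v-1)\ge e^v-1-v$ then gives

$$W\ge U/2\ge0 . \tag{A3}$$

Since $D'=\langle\chi\dot\chi\rangle/6H$, the Cauchy–Schwarz and Poincaré inequalities give

$$|D'|\le\sqrt{2DK}\le C\mathcal H\sqrt{KG}. \tag{A4}$$

### 2. Global existence

Put $\psi=a\chi$ and $\Box=\partial_\eta^2-\nabla^2$. By Eq. (3),

$$\Box\psi=m\psi+F-\langle F\rangle, \tag{A5}$$

where

$$F=\lambda a^3R\ge0,\qquad m=\mathcal H^2(2-\epsilon-3\lambda^2y^2)=O(\mathcal H^2).$$

For a function $g$ of zero mean, let $|g|_k^2=\|\nabla g\|_k^2+\|g_\eta\|_k^2$. This norm controls $\|g\|_{k+1}$, and $|g|_1$ controls $\sup|g|$. The energy inequality is

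$$|g|_k(\eta)\le|g|_k(\eta_0)+\int_{\eta_0}^{\eta}\|\Box g\|_k\,d\eta_1 . \tag{A6}$$

From the definition of $E$, and $\psi_\eta=a\chi_\eta+\mathcal H\psi$,

$$\|\psi\|_1^2\le CE,\qquad |\psi|_0^2\le C(1+\mathcal H^2)E . \tag{A7}$$

Given a starting time $\eta_0$, split $\psi=\psi_L+u$. Here $\Box\psi_L=m\psi$, with the same data as $\psi$ at $\eta_0$, and $\Box u=F-\langle F\rangle$, with zero data. Both parts have zero mean. Equations (A6) and (A7) give

$$|\psi_L|_k(\eta)\le|\psi|_k(\eta_0)+C\int_{\eta_0}^\eta\mathcal H^2\sqrt E\,d\eta_1,\qquad k=0,1. \tag{A8}$$

Apply Kirchhoff's formula to the periodic extension of $u$. It expresses $u$ as the integral over $\eta_1$ of $\eta-\eta_1$ times the mean of the source over a sphere of radius $\eta-\eta_1$. Since $F\ge0$,

$$u\ge-(\eta-\eta_0)\int_{\eta_0}^{\eta}\langle F\rangle\,d\eta_1 . \tag{A9}$$

A lower bound on $\chi$ suffices to control the nonlinearity. Indeed $\nabla F=-\lambda^2a^2\bar V(e^{-\lambda\chi}-1)\nabla\psi$ and $a^2\bar V\le3\mathcal H^2$, so

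$$\chi\ge-C\quad\Longrightarrow\quad\|\Box\psi\|_1\le C\mathcal H^2\sqrt E . \tag{A10}$$

Once $\chi$ is bounded on both sides, we can use Moser's inequality. It states that $\|g(\chi)\|_k\le C_k\|\chi\|_k$ for smooth $g$ with $g(0)=0$, where $C_k$ depends only on $g$, $k$ and a bound for $\sup|\chi|$. It gives

$$\|\Box\psi\|_k\le C_k\mathcal H^2|\psi|_k\quad\text{for every }k. \tag{A11}$$

In conformal time, with $H$ determined by Eq. (2), the system is a semilinear evolution equation for $(\phi,\phi_\eta,a)$. Its nonlinearity is Lipschitz on sets where $a\ge1$ and $\|\phi\|_2+\|\phi_\eta\|_1+a$ is bounded. The usual contraction argument gives a unique local solution, which continues as long as this quantity stays bounded.

On a bounded interval of $t$, the decrease of $H$ bounds $a$, $\eta$, $\mathcal H$, $E$, $\langle F\rangle$, $\bar\phi$ and $\dot{\bar\phi}$. Equations (A8) and (A9) then bound $\chi$ from below. Equations (A6) and (A10) bound $|\psi|_1$, and Eq. (A11) bounds all higher norms. The solution is therefore global and smooth. Finally, $d(1/H)/dt=\epsilon\le3$ shows that $N\to\infty$.

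### 3. Monotonic functions

For $0<\sigma\le\min\{\lambda^2/2,2\}$ define

$$x_\sigma=\sqrt{\frac23}\,\frac\sigma\lambda,\qquad b=\frac{3-\sigma}{1-x_\sigma^2},\qquad w=\frac{bx_\sigma^2}{\sigma}=\frac{2\sigma(3-\sigma)}{3\lambda^2-2\sigma^2}.$$

Then $x_\sigma^2\le\sigma/3$, so $P\equiv1-x_\sigma x$ lies between $1/6$ and $2$. Also $0<w\le1$, with $w=1$ exactly when $\sigma=\lambda^2/2$. Set

$$L_\sigma=\ln P-w\ln y+(1-w)\ln(a^\sigma H). \tag{A12}$$

The first two terms are always bounded below. We claim that

$$L_\sigma'=-\frac{b(x-x_\sigma)^2+(3-\sigma)K+(1-\sigma)G+(\frac32\gamma-\sigma)\Omega_\gamma}{P}. \tag{A13}$$

To check this, note that Eq. (8) gives

$$(\ln HP)'=-3+\frac{3-\epsilon-\sigma(y^2+U)}{P}.$$

By Eqs. (6) and (7), the numerator here equals

$$(3-\sigma)(1-x^2)-(3-\sigma)K-(1-\sigma)G-(\tfrac32\gamma-\sigma)\Omega_\gamma .$$

The identity $(1-x^2)(1-x_\sigma^2)=P^2-(x-x_\sigma)^2$ shows that $(\ln HP)'$ equals the right-hand side of Eq. (A13) plus $bP-3$. Moreover,

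$$bP-3=-(1-w)\sigma-w\sqrt{3/2}\,\lambda x=-(1-w)\sigma+w(\ln Hy)' .$$

Since $L_\sigma=\ln HP-w\ln Hy+(1-w)\sigma N$, the claim follows.

For $\gamma>0$, our next aim is to prove that

$$x\to x_*,\qquad U\to0,\qquad(2-\epsilon_*)\Omega_\chi\to0,\qquad(\tfrac32\gamma-\epsilon_*)\Omega_\gamma\to0, \tag{A14}$$

and that, for every fixed $s>0$,

$$\int_N^{N+s}(K-G)\,dN_1\to0 . \tag{A15}$$

### 4. The case $\epsilon_*\le1$

First let $\gamma=0$. Then $H$ decreases to a positive limit, so $\int\epsilon\,dN<\infty$. Hence $x^2$, $K$ and $G$ are integrable, $x\to0$, and $\Omega_\gamma$ increases to a limit. Integrating Eq. (8) over $[N,N+1]$ shows that the integral of $y^2+U$ over this interval tends to zero. Equation (6) then forces $\Omega_\gamma\to1$, which proves the theorem in this case.

Now let $0<\epsilon_*\le1$ and take $\sigma=\epsilon_*$. Every term in the numerator of Eq. (A13) is non-negative. Either $w=1$, or $\sigma=3\gamma/2$ and $a^\sigma H\ge(a^{3\gamma}\rho_\gamma/3)^{1/2}$, which is a positive constant.

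Thus all three terms of $L_\sigma$ are bounded below, while their sum is non-increasing. It follows that $y\ge c$, and that $(x-x_*)^2$, $K$ and $(\frac32\gamma-\epsilon_*)\Omega_\gamma$ are integrable in $N$.

Equations (6) and (7) give $3y^2\le3-\epsilon\le3$. The function

$$h(N)=\int_N^\infty\exp\left[-\int_N^{N_1}(3-\epsilon)\,dN_2\right]dN_1$$

therefore satisfies $1/3\le h\le C$ and $h'=(3-\epsilon)h-1$. Equation (A2) becomes

$$(D+hD')'=h\,(K-G-W).$$

By Eq. (A4), $D+hD'\ge D-C\sqrt D\ge-C$. Since $K$ is integrable, so are $G$ and $W$, and hence so is $\Omega_\chi$. Therefore $\Omega_\chi\to0$, and Eqs. (A14) and (A15) follow.

### 5. The case $\epsilon_*>1$: entry into the horizon

For $\sigma=1$ we have $w<1$ and $L_1'\le0$, so $\mathcal H\le C$. Equations (A2)–(A4) then show that $D'$ is bounded and that

$$D''\le K-G+C\sqrt{KG}\le C_1K-\tfrac12G$$

for some constant $C_1>0$. For $1<\sigma<\epsilon_*$, Eq. (A13) gives

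$$L_\sigma'\le-\tfrac12K+6(\sigma-1)G .$$

Choose $\delta=1/(2C_1)$, and choose $\sigma$ in this range with $\sigma-1\le\delta/12$. Then $L_\sigma+\delta D'$ is non-increasing, so $a^\sigma H\le C$. With $\nu=\sigma-1>0$,

$$\mathcal H\le Ce^{-\nu N}. \tag{A16}$$

In particular $\eta\to\infty$, every positive power of $\mathcal H$ is integrable in $N$, and $\int\mathcal H^2d\eta<\infty$.

### 6. The case $\epsilon_*>1$: survival of the fluctuations

The key estimate is

$$\int_0^\infty\frac W{\Omega_\chi}\,dN<\infty . \tag{A17}$$

Consider a late interval $I=[\eta_0,\eta_0+T]$ of length $T=\mathcal H_0^{-2/3}$, where the subscript denotes values at $\eta_0$. We have $|d\mathcal H^{-1}/d\eta|=|\epsilon-1|\le2$, and $T\mathcal H_0$ is small. Hence $\mathcal H$ is comparable to $\mathcal H_0$ on $I$, and $I$ lasts less than one $e$-folding. By Eq. (A1), $E$ is comparable to $E_0$ on $I$. All constants below are independent of $\eta_0$.

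Split $\psi=\psi_L+u$ starting from $\eta_0$. Equations (A7) and (A8) give

$$|\psi_L|_0+|u|_0\le C\sqrt{E_0}\quad\text{on }I .$$

By Eq. (3),

$$6a^4H^2W=\lambda^2a^2\bar V\langle\psi^2\rangle-\langle\psi_LF\rangle-\langle uF\rangle . \tag{A18}$$

We bound the integral of each term over $I$.

The first term contributes at most $CT\mathcal H_0^2E_0\le CE_0$.

For the second, $\psi_L$ has zero mean, so $\langle\psi_LF\rangle=\langle\psi_L\Box u\rangle$. Integration by parts gives

$$\int_I\langle\psi_LF\rangle\,d\eta=\Big[\langle\psi_Lu_\eta-u\,\partial_\eta\psi_L\rangle\Big]_{\eta_0}^{\eta_0+T}+\int_Im\langle u\psi\rangle\,d\eta .$$

The right-hand side is at most $CE_0$ in absolute value.

For the third, we have both $\langle F\rangle\le\lambda E/a$ and $\langle F\rangle\le3\lambda a\mathcal H^2$, so $\langle F\rangle^2\le3\lambda^2\mathcal H^2E$. Using $F\ge0$ and Eq. (A9),

$$-\int_I\langle uF\rangle\,d\eta\le T\left(\int_I\langle F\rangle\,d\eta\right)^2\le CT^3\mathcal H_0^2E_0=CE_0 .$$

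Together these bounds give $\int_I6a^4H^2W\,d\eta\le CE_0$. Since $W\ge0$,

$$\int_I\frac W{\Omega_\chi}\,dN=\int_I\frac{3a^4H^2W}{E}\,\mathcal H\,d\eta\le C\mathcal H_0\le C\int_I\mathcal H^{2/3}\,dN .$$

Successive intervals of this kind cover all late times. Summing over them and using Eq. (A16) proves Eq. (A17).

Now let $\tilde E=E+6a^4H^2D'$. By Eq. (A4), $\tilde E=E\,[1+O(\mathcal H)]$. Equations (A1) and (A2) give

$$\tilde E'=3a^4H^2\left[2(1-\epsilon)D'-2W+(4-\sqrt6\lambda x)U\right].$$

At late times, therefore,

$$|(\ln\tilde E)'|\le C\left(\mathcal H+W/\Omega_\chi\right).$$

The right-hand side is integrable, so $E\to E_\infty$ with $0<E_\infty<\infty$. In particular,

$$da/d\eta=a^2H\ge\sqrt{E/3}\ge c . \tag{A19}$$

### 7. The case $\epsilon_*>1$: the limiting wave

Split $\psi$ starting from $\eta_0=0$. Equation (A8) shows that $\psi_L$ is uniformly bounded. By Eqs. (A3), (A17) and (A19),

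$$\int_0^\infty\langle F\rangle\,d\eta=\lambda\int_0^\infty\frac{E}{a^2H}\,\frac U{\Omega_\chi}\,dN<\infty .$$

Equation (A9) gives $u\ge-C\eta$, while Eq. (A19) gives $a\ge1+c\eta$. Hence $\chi\ge-C$ for all time.

Equations (A6) and (A10) now bound $|\psi|_1$, so $\sup|\chi|\le C/a$. Equation (A11) and Gronwall's inequality bound every $|\psi|_k$. Thus $\|\Box\psi\|_k\le C_k\mathcal H^2$, which is integrable in $\eta$. Duhamel's formula yields a free wave $\psi_\infty$ of zero mean with

$$|\psi-\psi_\infty|_k\le C_k\int_\eta^\infty\mathcal H^2\,d\eta_1\to0\quad\text{for every }k .$$

Finally, $a\chi_\eta=\psi_\eta-\mathcal H\psi$ and $a^4\langle R\rangle\le C\mathcal H^2\langle\psi^2\rangle\to0$. Therefore $E_\infty=\frac12|\psi_\infty|_0^2$, so $\psi_\infty\ne0$, and also $U\to0$. This proves part (b).

### 8. Convergence to the attractor

We first establish Eqs. (A14) and (A15) for $\epsilon_*>1$. Take $\sigma=\epsilon_*$ and write

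$$(3-\sigma)K+(1-\sigma)G=(2-\sigma)(K+G)+(K-G).$$

By Eqs. (A2) and (A4), $(K-G)/P=(D'/P)'+W/P+O(\mathcal H)$. Equation (A13) therefore gives

$$\left(L_\sigma+\frac{D'}P\right)'\le-\frac{b(x-x_*)^2+(2-\sigma)(K+G)+(\frac32\gamma-\sigma)\Omega_\gamma}{P}+C\mathcal H . \tag{A20}$$

The function $L_\sigma$ is bounded below. For $\sigma=\lambda^2/2$ or $\sigma=3\gamma/2$ this follows as in Sec. 4, and for $\sigma=2$ it follows from Eq. (A19).

Each of the non-negative terms in the numerator of Eq. (A20) is consequently integrable. So is $U$, by Eqs. (A3) and (A17). This proves Eq. (A14). Equation (A15) follows from Eq. (A2), because $D'\to0$ and $W$ is integrable.

The remaining argument applies to every $\epsilon_*>0$. Equation (7) can be written as

$$\epsilon=3x^2+2\Omega_\chi+\tfrac32\gamma\Omega_\gamma+K-G-2U .$$

With Eqs. (6) and (A14), this gives

$$3-\epsilon=(3-\epsilon_*)(1-x_*^2)+\epsilon_*y^2-(K-G)+o(1).$$

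Insert this into Eq. (8) and integrate over $[N,N+s]$. Using $\sqrt{3/2}\,\lambda=\epsilon_*/x_*$ and Eq. (A15), we obtain

$$(1-x_*^2)\int_N^{N+s}\left[\frac{\epsilon_*}{x_*}\,y^2-(3-\epsilon_*)x_*\right]dN_1\to0 .$$

Since $s$ is arbitrary and $y^2$ has bounded derivative,

$$y^2\to y_*^2=\frac{(3-\epsilon_*)x_*^2}{\epsilon_*}=\frac{2\epsilon_*(3-\epsilon_*)}{3\lambda^2}.$$

Next, Eq. (9) gives

$$\frac d{dt}\frac1{Hy}=\sqrt{\frac32}\,\frac{\lambda x}y\to\frac{\epsilon_*}{y_*},$$

so $Ht\to1/\epsilon_*$. This proves Eq. (11).

The constraint now gives $\Omega_\chi+\Omega_\gamma\to1-2\epsilon_*/\lambda^2$, which vanishes in region I. Equation (A14) assigns all of this fraction to the fluid in region II, and all of it to the fluctuations in region IV. In region III, $a^4\rho_\gamma$ is constant and $\Omega_\chi/\Omega_\gamma=E/(a^4\rho_\gamma)\to E_\infty/(a^4\rho_\gamma)$. This establishes Table I and completes the proof. ∎
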